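\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Monotone triangles, square ice with four peaks, and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
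We prove that square ice on any simply connected region of the grid can be counted in polynomial time if the boundary values of its height function have at most four local maxima. Alternating sign matrices have two such maxima. The result covers monotone triangles whose bottom row is a union of three intervals, as well as monotone trapezoids whose top and bottom rows have three intervals between them.

The underlying formula is an exceptional analogue of Izergin's determinant. The multivariate generating function of these monotone triangles is a matrix coefficient in the basic representation of the affine Lie algebra of type $E_8$, and its sixtieth power is an explicit determinant whose order is linear in the number of rows.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Monotone triangles} are Gelfand--Tsetlin patterns with strictly increasing rows. Those with bottom row $(1,\ldots,n)$ encode $n\times n$ \emph{alternating sign matrices} \cite{MRR83}, and hence configurations of \emph{square ice} with domain wall boundary conditions. Zeilberger \cite{Zei96} enumerated them. Kuperberg \cite{Kup96} then derived the enumeration from the determinant that Izergin \cite{Ize87} had found using work of Korepin \cite{Kor82}.

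Gelfand--Tsetlin patterns with any bottom row are counted by Weyl's dimension formula. For monotone triangles there is Fischer's operator formula \cite{Fis06}, which Fischer and H\"ongesberg \cite{FH25} extended to monotone trapezoids with a free top row. These formulas hold for all bottom rows, but they expand into exponentially many terms. The introduction of \cite{FH25} raises two general questions: what kind of enumeration formula can one hope for, and do monotone triangles have a place in representation theory? For alternating sign matrices, Stroganov \cite{Str06} and Okada \cite{Oka06} identified Izergin's determinant at a cube root of unity with a character of a general linear group. A different connection, on the level of posets, is due to Ko \cite{Ko21}.

Efficient formulas beyond the domain wall are scarce. Counting ice configurations on planar $4$-regular graphs is $\#\mathrm{P}$-hard \cite{GW12}. Explicit formulas exist for some special bottom rows, such as a single interval with one displaced entry; see \cite{DRSSZ23}. For alternating sign matrices with a frozen square corner, Colomo and Pronko \cite{CP25} conjectured a determinant, which Fischer and Reibnegger \cite{FR26} related to an antisymmetrizer. The conjecture was recently proved by Li \cite{Li26} and by Liao \cite{Liao26}, who also obtained a Pfaffian for a rectangular corner. We know of no determinant formula or polynomial-time algorithm for a bottom row made of two arbitrary intervals, although the corresponding problem for Gelfand--Tsetlin patterns is just MacMahon's enumeration of lozenge tilings of a hexagon.

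We measure a boundary condition by the number of \emph{peaks} of its height function. The domain wall has two peaks, while a frozen corner and the hexagon have three. Theorem~\ref{four} solves \emph{every} problem with at most four peaks, on every simply connected region. It follows from Theorem~\ref{main}, which expresses the generating function of monotone triangles with three intervals in the bottom row through the Lie algebra $E_8$. This gives an answer to both questions above for that class of bottom rows.

The tools are known. We use Baxter's perimeter Bethe ansatz \cite{Bax87}, the twisted vertex operators of Lepowsky \cite{Lep85} and Kac and Peterson \cite{KP85}, and a formula of Frenkel and Zhu \cite{FZ92}. The principle that a power of a tau function is a determinant goes back to Segal and Wilson \cite{SW85}; see Cafasso and Wu \cite{CW15} for general affine Lie algebras. The new observation is that the pair interactions in the ice model are those of five roots of $E_8$.

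\section{Main result}
\label{sec:main}

We begin with the objects to be counted.

\begin{definition}
A \emph{region} is a finite union $D$ of closed unit squares of the grid that is homeomorphic to a disk. An \emph{ice configuration} on $D$ places an arrow across every side of every square such that exactly two arrows enter each square. A \emph{boundary condition} prescribes the arrows across the boundary of $D$. A \emph{peak} is a maximal cyclic run of consecutive boundary arrows that point outwards.
\end{definition}

Ice configurations correspond to height functions on the corners of the squares, or to proper $3$-colourings of these corners, once one value is fixed. The number of peaks is the number of local maxima of the height along the boundary.

\begin{theorem}
\label{four}
The number of ice configurations on a region $D$ with a given boundary condition that has at most four peaks can be computed in time polynomial in the perimeter of $D$.
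\end{theorem}

A monotone trapezoid with prescribed top and bottom rows is an ice configuration on a rectangle. Its outward arrows sit at the entries of the bottom row and at the non-entries of the top row. If the two rows consist of $m_1$ and $m_2$ intervals, there are at most $m_1+m_2+1$ peaks.

\begin{cor}
Monotone trapezoids with entries in $\{1,\ldots,N\}$ and with prescribed top and bottom rows can be counted in time polynomial in $N$, provided that the two rows together consist of at most three intervals. In particular, this holds for the number $\MT(\kk)$ of monotone triangles whose bottom row $\kk$ is a union of at most three intervals.
\end{cor}

\begin{example}
For $b=0,1,2,3$, the numbers $\MT(1,2,b+3,b+4)$ are $42,135,322,647$. The last one is prime, so a formula like MacMahon's is not to be expected.
\end{example}

\medskip

{\bf The generating function.} Let $\omega=e^{2\pi i/3}$, $q=e^{\pi i/3}$ and $\theta=\omega-\omega^2$, and set
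$$
\wa(x,y)=\frac{x-\omega y}{1-\omega},\quad \wb(x,y)=\frac{x-\omega^2 y}{1-\omega^2},\quad
f(x,x')=\frac{qx-q^{-1}x'}{x-x'},\quad g(x,y)=\frac{\wb(x,y)}{\wa(x,y)}.
$$
When an argument of such a function is a set, we take the product over its elements.

Let $\kk=\{k_1<\dots<k_n\}\subseteq\{1,\ldots,N\}$. Monotone triangles with bottom row $\kk$ correspond to $n\times N$ integer matrices in which all partial row sums from the left and all partial column sums from the top are $0$ or $1$, every row sums to $1$, and column $j$ sums to $1$ exactly if $j\in\kk$. An entry in position $(i,j)$ gets weight $1$ if it is $1$ and weight $x_iy_j$ if it is $-1$. A zero gets weight $\wa(x_i,y_j)$ if the two partial sums at $(i,j)$ agree, and $\wb(x_i,y_j)$ otherwise. The generating function of these matrices is a polynomial $F_\kk(X;Y)$ in $X=\{x_1,\ldots,x_n\}$ and $Y=\{y_1,\ldots,y_N\}$. It equals $\MT(\kk)$ when all variables are $1$.

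\medskip

{\bf The Lie algebra.} Let $p_1=(1,-1,0,1)$, $p_2=(0,-1,1,-1)$ and
$$
\Lambda=\ZZ[\omega]\,p_1+\ZZ[\omega]\,p_2+\theta\,\ZZ[\omega]^4\subseteq\CC^4 .
$$
Let $h$ be the standard Hermitian form on $\CC^4$, linear in the first argument. On $\Lambda$ it takes values in $\theta\ZZ[\omega]$. With the form $(\alpha,\beta)=\frac23\operatorname{Re}h(\alpha,\beta)$, the lattice $\Lambda$ is the root lattice $E_8$ \cite{CS99}. Its $240$ \emph{roots} are the vectors with $h(\alpha,\alpha)=3$. We need five of them:
\begin{gather*}
t_1=(1,-1,0,1),\qquad t_3=(0,-1,1,-\omega),\\
\kappa_1=(\theta,0,0,0),\qquad \kappa_2=(0,\theta,0,0),\qquad \kappa_3=(0,0,\theta,0).
\end{gather*}
Identify $\ZZ[\omega]/(\theta)$ with $\FF_3$, and define $\lambda,\mu:\Lambda\to\FF_3^2$ by
$$
\lambda(\alpha)=\bigl(h(\alpha,p_1)/\theta,\ h(\alpha,p_2)/\theta\bigr),\qquad
\alpha\equiv\mu_1(\alpha)p_1+\mu_2(\alpha)p_2 \pmod{\theta\ZZ[\omega]^4}.
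$$
Set
$$
\varepsilon(\alpha,\beta)=\omega^{\lambda(\alpha)\cdot\mu(\beta)},\qquad
\eta(\alpha,\beta)=\varepsilon(\alpha,\beta)\,(1-\omega)^{(\alpha,\omega\beta)}(1-\omega^2)^{(\alpha,\omega^2\beta)}.
$$
Let $\mathfrak h=\CC\otimes_\ZZ\Lambda$ and $\g=\mathfrak h\oplus\bigoplus_\alpha\CC e_\alpha$, with $\alpha$ ranging over the roots. We put $[\mathfrak h,\mathfrak h]=0$, $[\beta,e_\alpha]=(\beta,\alpha)e_\alpha$ for $\beta\in\mathfrak h$, and
$$
[e_\alpha,e_\beta]=
\begin{cases}
\eta(\alpha,\beta)\,e_{\alpha+\beta}, & (\alpha,\beta)=-1,\\
\eta(\alpha,\beta)\,\alpha, & \beta=-\alpha,\\
0,&\text{otherwise}.
\end{cases}
$$
The form is extended from $\mathfrak h$ to $\g$ by $(e_\alpha,e_{-\alpha})=\eta(\alpha,-\alpha)=3\,\varepsilon(\alpha,\alpha)^{-1}$, all other new pairings being zero. In Section~\ref{sec:lie} we show that $\g$ is the simple Lie algebra of type $E_8$, and that
$$
H=\frac13\sum_{\alpha}\varepsilon(\alpha,\alpha)\,e_\alpha
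$$
is $\ad$-diagonalizable with eigenvalues in $\{-3,\ldots,3\}$. Hence $z^{\ad H}$ is an automorphism of $\g$ whose matrix entries are Laurent polynomials in $z$. Note that $(H,e_\alpha)=1$ for every root and that $(H,\mathfrak h)=0$.

\medskip

{\bf The matrix.} Suppose that $\kk=I_1\cup I_2\cup I_3$, where $I_r=\{l_r+1,\ldots,l_r+n_r\}$, $n_r\ge0$ and $l_r+n_r\le l_{r+1}$. Let $Y_r=\{y_j:j\in I_r\}$ and $R_r=\{y_j: j>l_r+n_r\}$. To each of the $2n$ parameters in $\mathcal Z=X\cup Y_1\cup Y_2\cup Y_3$ we attach an element of $\g$:
\begin{align*}
E_x&=f(x,X\setminus x)\,g(x,R_1\setminus R_2)\,e_{t_1}+\frac{f(X\setminus x,x)}{g(x,R_2\setminus R_3)}\,e_{t_3} && (x\in X),\\
E_y&=-q^{1-n_r}f(Y_r\setminus y,y)\,e_{\kappa_r} && (y\in Y_r,\ r=1,3),\\
E_y&=-q^{1-n_2+n}f(Y_2\setminus y,y)\,g(X,y)\,e_{\kappa_2} && (y\in Y_2).
\end{align*}
With an indeterminate $s$, let
$$
\gamma_z=1+s\,(H,E_z),\qquad \xi_z=\frac{3sz^3}{\gamma_z}\,z^{\ad H}E_z,\qquad A_z=\ad\xi_z\qquad(z\in\mathcal Z).
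$$
Finally, $K=(K_{z,z'})_{z,z'\in\mathcal Z}$ is the block matrix with $K_{z,z}=0$ and
\begin{equation}
\label{K}
K_{z,z'}=
\begin{pmatrix}A_z&-\frac12A_z^2\\[2pt] \frac12A_z^2&0\end{pmatrix}
\begin{pmatrix}w^{-1}&w^{-2}\\[2pt] -w^{-2}&-2w^{-3}\end{pmatrix},\qquad w=z^3-z'^3,
\end{equation}
for $z\ne z'$. Each block has order $2\cdot248$.

\begin{theorem}
\label{main}
Let $\kk$ be a union of three intervals as above, and let the elements of $X\cup Y$ be non-zero with pairwise distinct cubes. There is a polynomial $\tau(s)$ of degree at most $2n$ with $\tau(0)=1$ such that
\begin{equation}
\label{det}
\tau(s)^{60}=\prod_{z\in\mathcal Z}\gamma_z^{60}\cdot\det(I-K)
\end{equation}
and
\begin{equation}
\label{Ftau}
F_\kk(X;Y)=q^{\,n-n_1n_3+n_3(n_3-1)}\ \frac{\wa(X,Y\setminus R_2)\,\wb(X,R_2)}{\prod_{j\in\kk}y_j}\ \tau(1).
\end{equation}
Moreover, $\tau(s)$ is the matrix coefficient \eqref{tau} in the basic representation of the affine Lie algebra of type $E_8$.
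\end{theorem}

\begin{remark}
Like Izergin's determinant, the formula is singular at the point where all variables are $1$, and $\MT(\kk)$ is its limit there. The exponent $60$ is twice the Coxeter number of $E_8$.
\end{remark}

\medskip

{\bf Outline of the paper.} Section~\ref{sec:sketch} summarizes the argument. Section~\ref{sec:lie} constructs the representation. We prove \eqref{Ftau} in Section~\ref{sec:first} and \eqref{det} in Section~\ref{sec:second}. Theorem~\ref{four} is deduced in Section~\ref{sec:regions}. Section~\ref{sec:five} explains why the method ends at four peaks.

\section{Sketch of the proof}
\label{sec:sketch}

{\bf Pair interactions.} We sort the terms of the symmetrizer formula for $F_\kk$ according to the interval in which each row parameter lands. Every interval contributes an Izergin determinant, and we expand it over subsets of its column parameters. What results is a sum over configurations of five kinds of particles, in which each summand is a product of one-particle and two-particle factors.

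\medskip

{\bf Five roots.} Every two-particle factor is a constant times $\prod_{k=0}^2(1-\omega^kz'/z)^{\nu_k}$ with $\nu_0+\nu_1+\nu_2=0$. The numbers $\sum_k\nu_k\omega^k$ form a Hermitian $5\times5$ matrix, and this is the Gram matrix of $t_1,t_3,\kappa_1,\kappa_2,\kappa_3$. The sum is therefore an expectation value of vertex operators for $E_8$.

\medskip

{\bf The determinant.} The element $H$ turns these operators into ordinary currents acting on a vacuum vector. The logarithm of the expectation value is then a sum of traces over cycles, divided by $60$. We recognize it as $\frac1{60}\log\det(I-K)$.

\medskip

{\bf Arbitrary regions.} The partition function of a region is a specialization of some $F_\kk$, in which the intervals of $\kk$ are the peaks. The specialization freezes the first interval, so four peaks leave three intervals.

\section{The Lie algebra and its vertex operators}
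\label{sec:lie}

\subsection{The cocycle}

For $\alpha,\beta\in\Lambda$, put $\nu_k=(\alpha,\omega^k\beta)$. These are the unique integers with
\begin{equation}
\label{nu}
\nu_0+\nu_1+\nu_2=0,\qquad \nu_0+\nu_1\omega+\nu_2\omega^2=h(\alpha,\beta).
\end{equation}
It follows that $h(\alpha,\beta)/\theta\equiv\nu_2-\nu_1\pmod\theta$. The map $(\lambda,\mu):\Lambda/\theta\Lambda\to\FF_3^4$ sends $\kappa_1,\kappa_3,p_1,p_2$ to the standard basis, so it is an isomorphism. On this basis one checks that $h(\alpha,\beta)/\theta\equiv\lambda(\alpha)\cdot\mu(\beta)-\lambda(\beta)\cdot\mu(\alpha)$. Therefore
\begin{equation}
\label{comm}
\varepsilon(\alpha,\beta)=\omega^{\nu_2-\nu_1}\varepsilon(\beta,\alpha).
\end{equation}
Interchanging $\alpha$ and $\beta$ interchanges $\nu_1$ and $\nu_2$, and $(1-\omega)/(1-\omega^2)=-\omega$. Hence
$$
\eta(\alpha,\beta)/\eta(\beta,\alpha)=(-1)^{\nu_1-\nu_2}=(-1)^{(\alpha,\beta)}.
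$$
A bimultiplicative function with this commutator is cohomologous to the usual cocycle with values $\pm1$. After rescaling the $e_\alpha$, our brackets are thus the standard presentation of the simple Lie algebra $E_8$ with its invariant form \cite[Chapter~6]{FLM88}. Its Killing form is $\tr(\ad a\ad b)=60\,(a,b)$.

Since $\eta(\omega\alpha,\omega\beta)=\eta(\alpha,\beta)$, multiplication by $\omega$ on $\Lambda$ extends to an automorphism $\sigma$ of $\g$ with $\sigma e_\alpha=e_{\omega\alpha}$. We write $\g_m$ for its $\omega^m$-eigenspace.

The $80$ orbits $\{\alpha,\omega\alpha,\omega^2\alpha\}$ of roots are in bijection with the $80$ non-zero classes of $\Lambda/\theta\Lambda$. Indeed, non-zero vectors of $\theta\Lambda$ have Hermitian norm at least $9$. If two roots $\alpha,\beta$ are congruent, then the three vectors $\alpha-\omega^k\beta$ lie in $\theta\Lambda$ and their norms add up to $18$, so one of them is zero.

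\subsection{Vertex operators}

This is the construction of the basic representation from \cite{KP85,Lep85}. We give the details that fix the constants.

Let $U$ have a basis $u_c$ indexed by $c\in\FF_3^2$, and set $U_\alpha u_c=\omega^{\lambda(\alpha)\cdot c}u_{c+\mu(\alpha)}$. Then $U_\alpha U_\beta=\varepsilon(\alpha,\beta)U_{\alpha+\beta}$. Let $v=u_0$, and let $v^*$ be the linear form with $v^*u_c=1$ for all $c$. Then $v^*U_\alpha v=1$ for all $\alpha\in\Lambda$.

Let $M=\CC[T_{i,m}]\otimes U$, where $1\le i\le4$, $m\ge1$ and $3\nmid m$. It is graded by $\deg T_{i,m}=m$, so $M_0=U$ and $\dim M_1=36$. We extend $v^*$ by zero to positive degrees and write $\langle B\rangle=v^*Bv$. For $\alpha\in\Lambda$ and $m>0$, let $\alpha^{[m]}\in\CC^4$ be $\alpha$, $\overline\alpha$ or $0$ according as $m\equiv1,2,0\pmod 3$. Define
$$
\alpha_m=m\sum_i\alpha^{[m]}_i\frac{\partial}{\partial T_{i,m}},\qquad
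\alpha_{-m}=\sum_i\overline{\alpha^{[m]}_i}\,T_{i,m},\qquad \alpha_0=0.
$$
By \eqref{nu}, we have $[\alpha_m,\beta_{m'}]=m\,\delta_{m+m',0}\sum_k\nu_k\omega^{km}$. Set
$$
X_\alpha(z)=U_\alpha\exp\Bigl(\sum_{m>0}\frac{\alpha_{-m}z^m}{m}\Bigr)\exp\Bigl(-\sum_{m>0}\frac{\alpha_mz^{-m}}{m}\Bigr).
$$
Moving derivatives to the right gives $X_\alpha(z)X_\beta(z')=\Psi_{\alpha,\beta}(z,z')\,N(z,z')$. Here $N(z,z')$ is $U_{\alpha+\beta}$ times the four exponentials in normal order, and
\begin{equation}
\label{Psi}
\Psi_{\alpha,\beta}(z,z')=\varepsilon(\alpha,\beta)\prod_{k=0}^2(1-\omega^kz'/z)^{\nu_k}
\end{equation}
is expanded in powers of $z'/z$. By \eqref{comm}, we have $\Psi_{\alpha,\beta}(z,z')=\Psi_{\beta,\alpha}(z',z)$ as rational functions. We identify expectation values with the rational functions that they expand. In this sense,
\begin{equation}
\label{wick}
\langle X_{\alpha^1}(z_1)\cdots X_{\alpha^r}(z_r)\rangle=\prod_{i<j}\Psi_{\alpha^i,\alpha^j}(z_i,z_j)\qquad(\alpha^1,\ldots,\alpha^r\in\Lambda).
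\end{equation}

Define $V(a,z)=\sum_ma_mz^{-m}$, linearly in $a\in\g$, by $V(e_\alpha,z)=X_\alpha(z)$ for roots $\alpha$ and $V(\alpha,z)=\sum_m\alpha_mz^{-m}$ for $\alpha\in\Lambda$. The mode $a_m$ lowers the degree by $m$. We have $V(\sigma a,z)=V(a,\omega^{-1}z)$, so $a_m$ depends only on the component of $a$ in $\g_m$. Also,
\begin{equation}
\label{onepoint}
\langle V(a,z)\rangle=(H,a),
\end{equation}
since both sides are $1$ on root vectors and $0$ on $\mathfrak h$.

\begin{lemma}
\label{modes}
For $a\in\g_m$ and $b\in\g_{m'}$, we have $[a_m,b_{m'}]=3[a,b]_{m+m'}+3m(a,b)\delta_{m+m',0}$.
\end{lemma}

\begin{proof}
Let $\delta(u)=\sum_{m\in\ZZ}u^m$ and $\dot\delta(u)=\sum_{m\in\ZZ}mu^m$. By comparing coefficients, it suffices to show for all $a,b\in\g$ that
$$
[V(a,z),V(b,z')]=\sum_{k=0}^2\Bigl(V([\sigma^{-k}a,b],z')\,\delta(\omega^kz'/z)+(\sigma^{-k}a,b)\,\dot\delta(\omega^kz'/z)\Bigr).
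$$
If $a\in\mathfrak h$ or $b\in\mathfrak h$, this follows from the relation for $[\alpha_m,\beta_{m'}]$.

For $a=e_\alpha$ and $b=e_\beta$, the commutator is $N(z,z')$ times the difference of the two expansions of $\Psi_{\alpha,\beta}$. It is therefore a sum of contributions from the poles $z=\omega^kz'$. As $X_\alpha(z)=X_{\omega^{-k}\alpha}(\omega^{-k}z)$, we only need to consider $k=0$. Put $u=z'/z$.

If $(\alpha,\beta)=-1$, the polar part of $\Psi_{\alpha,\beta}$ is $\eta(\alpha,\beta)/(1-u)$, and $N(z',z')=X_{\alpha+\beta}(z')$. If $\beta=-\alpha$, then $\Psi_{\alpha,\beta}=\varepsilon(\alpha,\alpha)^{-1}(1+3u/(1-u)^2)$, and at $z=z'$ we have $N=1$ and $z\partial_zN=V(\alpha,z')$. The contribution is then $\eta(\alpha,-\alpha)(V(\alpha,z')\delta(u)+\dot\delta(u))$. In all other cases there is no pole at $u=1$.
\end{proof}

\subsection{The vacuum}

Let $\g^d$ be the eigenspace of $\ad H$ for the eigenvalue $d$.

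\begin{lemma}
\label{vacuum}
We have $\g=\bigoplus_{d=-3}^3\g^d$ and $\g^d\subseteq\g_{-d}$. For $a\in\g^d$ and $n\in\ZZ$, set
$$
J_n(a)=\tfrac13\bigl(a_{3n-d}-\delta_{n,0}(H,a)\bigr),
$$
and extend $J_n$ linearly to $\g$. Then
\begin{equation}
\label{affine}
[J_n(a),J_{n'}(b)]=J_{n+n'}([a,b])+n(a,b)\delta_{n+n',0}.
\end{equation}
Moreover, $J_n(a)v=0$ for $n\ge0$ and $v^*J_n(a)=0$ for $n\le0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{modes}, the map $a\mapsto\frac13a_0|_U$ is a representation of $\g_0$. It sends $e_\alpha+e_{\omega\alpha}+e_{\omega^2\alpha}$ to $U_\alpha$. These $80$ sums are a basis of $\g_0$, and their images are a basis of $\mathfrak{sl}(U)$. We may thus identify $\g_0$ with $\mathfrak{sl}(U)$. For an automorphism of $E_8$ of order three with fixed algebra $\mathfrak{sl}(U)\cong\mathfrak{sl}_9$, the other two eigenspaces are isomorphic to $\bigwedge^3U$ and $\bigwedge^3U^*$ in some order \cite[\S8.6]{Kac90}.

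Let $P=vv^*$, a projection of rank one. Summing over all classes, we find
$$
\sum_{\alpha\in\Lambda/\theta\Lambda}\varepsilon(\alpha,\alpha)U_\alpha u_c=\sum_{\lambda,\mu\in\FF_3^2}\omega^{\lambda\cdot(\mu+c)}u_{c+\mu}=9u_0=9Pu_c .
$$
So $H$ is identified with $3P-\frac13$. Its eigenvalues are $0,\pm3$ on $\g_0$, they are $2,-1$ on $\bigwedge^3U$, and they are $-2,1$ on $\bigwedge^3U^*$.

For $a\in\g_1$ and $b\in\g_{-1}$, Lemma~\ref{modes} and \eqref{onepoint} give $\langle a_1b_{-1}\rangle=3(a+[H,a],b)$. This pairing factors through $M_1$, which has dimension $36<84$. Hence $-1$ is an eigenvalue of $\ad H$ on $\g_1$. It follows that $\g_1\cong\bigwedge^3U$ and that $\g^d\subseteq\g_{-d}$. Now \eqref{affine} follows from Lemma~\ref{modes} and the identity $(H,[a,b])=d\,(a,b)$ for $a\in\g^d$.

We prove that $J_n(a)v=0$ for $a\in\g^d$ and $n\ge0$ by downward induction on $m=3n-d$. For $m>0$ this is clear from the grading.

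If $m=0$, then $d=0$ or $d=3$. An element of $\g^0$ commutes with $P$, so $a_0v=(H,a)v$ by \eqref{onepoint}. An element of $\g^3$ satisfies $a=Pa(1-P)$ and therefore kills $v$.

If $m<0$, then $n=0$ and $d=-m$. The modes $b_{m'}$ with $m'>0$ are spanned by operators $J_{n'}(b)$ with $b\in\g^{d'}$ and $3n'-d'=m'$. Here $n'\ge0$, because $d'\ge-3$. By \eqref{affine} and induction,
$$
J_{n'}(b)J_0(a)v=J_{n'}([b,a])v=0 .
$$
So $J_0(a)v$ is a vector of positive degree that is killed by all $\partial/\partial T_{i,m'}$, and it vanishes.

The statement for $v^*$ is proved in the same way with all signs reversed. There one uses that $a=(1-P)aP$ for $a\in\g^{-3}$, and that a linear form on $M_m$ with $m>0$ is zero if it kills all multiples of the $T_{i,m'}$.
\end{proof}

With $J(a,w)=\sum_nJ_n(a)w^{-n-1}$, the definition of $J_n$ becomes
\begin{equation}
\label{untwist}
V(a,z)=(H,a)+3z^3J(z^{\ad H}a,z^3).
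\end{equation}

\section{First part of the proof of Theorem~\ref{main}}
\label{sec:first}

We define
\begin{equation}
\label{tau}
\tau(s)=\Bigl\langle\,\prod_{z\in\mathcal Z}\bigl(1+sV(E_z,z)\bigr)\Bigr\rangle .
\end{equation}
By \eqref{wick}, the order of the factors is irrelevant. Clearly $\tau(0)=1$ and $\deg\tau\le2n$. In this section we prove \eqref{Ftau}.

Our weights are the usual integrable six-vertex weights at $q=e^{\pi i/3}$, up to a gauge transformation. We use two standard facts about them. The first is the Bethe ansatz formula
\begin{equation}
\label{bethe}
F_\kk(X;Y)=\sum_{\pi\in\mathcal S_n}\ \prod_{i<j}f(x_{\pi(i)},x_{\pi(j)})\ \prod_{i=1}^n\Bigl(\prod_{j<k_i}\wa(x_{\pi(i)},y_j)\prod_{j>k_i}\wb(x_{\pi(i)},y_j)\Bigr),
\end{equation}
see \cite{Bax87} or \cite[Section~4]{BP18}. It is the inhomogeneous form of the operator formula. In the term indexed by $\pi$, we say that $x_{\pi(i)}$ is \emph{placed at} $k_i$.

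The second fact concerns the domain wall function $Z(X;Y)=F_{\{1,\ldots,m\}}(X;Y)$, where $|X|=|Y|=m$ \cite{Kor82}. It is symmetric in $X$ and in $Y$, and it has degree less than $m$ in each $x\in X$. At $x=\omega y$ with $y\in Y$, it equals $\wb(x,Y\setminus y)\,\wb(X\setminus x,y)\,Z(X\setminus x;Y\setminus y)$.

Put
$$
\hat g(x,y)=q\,g(x,y)=\frac{x-\omega^2y}{x-\omega y}.
$$
The following expansion of Izergin's determinant is of a well-known type; compare \cite{War08}.

\begin{lemma}
\label{subset}
For $|X|\le|Y|=m$, let
$$
I(X;Y)=\sum_{Y'\subseteq Y}(-q^{1-m})^{|Y'|}f(Y\setminus Y',Y')\,\hat g(X,Y').
$$
Then $I(X;Y)=0$ if $|X|<m$. If $|X|=m$, then $I(X;Y)=q^{-m}\prod_{y\in Y}y\cdot Z(X;Y)/\wa(X,Y)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. The sum of $f(Y\setminus Y',Y')$ over all $Y'$ of a given size is the symmetric $q$-binomial coefficient, by \cite[Chapter~III, (1.4)]{Mac95}. The $q$-binomial theorem then gives $I(\emptyset;Y)=\prod_{j=0}^{m-1}(1-q^{-2j})$, which is zero for $m\ge1$.

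Now fix $x\in X$. As a function of $x$, the sum $I(X;Y)$ tends to $I(X\setminus x;Y)=0$ at infinity, and it has at most simple poles, at the points $x=\omega y$. Since $g(\omega y,y')=f(y',y)$, the residue at $x=\omega y$ is
$$
-\theta y\;q^{|X|-m}\,g(X\setminus x,y)\,f(Y\setminus y,y)\;I(X\setminus x;Y\setminus y).
$$
For $|X|<m$ this is zero by induction. For $|X|=m$, the properties of $Z$ show that the claimed expression also vanishes at infinity and has the same residues.
\end{proof}

Group the terms of \eqref{bethe} according to the sets $X_r$ of parameters that are placed in $I_r$. This gives
$$
\frac{F_\kk(X;Y)}{\wa(X,Y)}=\sum_{\substack{X=X_1\sqcup X_2\sqcup X_3\\ |X_r|=n_r}}\ \prod_{r<r'}f(X_r,X_{r'})\prod_{r=1}^3g(X_r,R_r)\frac{Z(X_r;Y_r)}{\wa(X_r,Y_r)}.
$$
For any ordered partition $X=X_1\sqcup X_2\sqcup X_3$, set
$$
W(X_1,X_2,X_3)=\frac1{g(X,R_2)}\prod_{r<r'}f(X_r,X_{r'})\prod_{r=1}^3g(X_r,R_r)\,I(X_r;Y_r).
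$$
If the sizes are not $n_1,n_2,n_3$, then $|X_r|<n_r$ for some $r$, and $W$ is zero by Lemma~\ref{subset}. The same lemma therefore yields
\begin{equation}
\label{W}
\sum_{X=X_1\sqcup X_2\sqcup X_3}W(X_1,X_2,X_3)=\frac{q^{-n}\prod_{j\in\kk}y_j}{\wa(X,Y\setminus R_2)\,\wb(X,R_2)}\,F_\kk(X;Y).
\end{equation}

Expand each $I(X_r;Y_r)$ as a sum over $Y_r'\subseteq Y_r$. We think of the elements of $X_1,X_3,Y_1',Y_2',Y_3'$ as particles of types $t_1,t_3,\kappa_1,\kappa_2,\kappa_3$, respectively. Eliminate $X_2$ by means of
$$
\prod_{r<r'}f(X_r,X_{r'})=\frac{f(X_1,X\setminus X_1)\,f(X\setminus X_3,X_3)}{f(X_1,X_3)},\qquad
\hat g(X_2,Y_2')=\frac{\hat g(X,Y_2')}{\hat g(X_1\cup X_3,Y_2')}.
$$
For $S'\subseteq S$ we also have
$$
f(S',S\setminus S')=\prod_{z\in S'}f(z,S\setminus z)\prod_{\{z,z'\}\subseteq S'}B(z,z'),\qquad
B(z,z')=\frac1{f(z,z')f(z',z)}=\frac{(z-z')^2}{z^2+zz'+z'^2},
$$
and likewise for $f(S\setminus S',S')$. Each term of the expansion now becomes a product of one-particle and two-particle factors. The factor of a particle of type $\alpha$ at $z$ is exactly the coefficient of $e_\alpha$ in $E_z$. The factor of a particle of type $\alpha$ at $z$ together with one of type $\beta$ at $z'$ is given in the second column below.
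$$
\begin{array}{c|c|c|c}
\text{types }(\alpha,\beta)&\text{factor}&h(\alpha,\beta)&\Psi_{\alpha,\beta}(z,z')\\ \hline
(t_1,t_1),\ (\kappa_r,\kappa_r)&B&3&B\\
(t_3,t_3)&B&3&q^{-2}B\\
(t_1,t_3)&1/f&1-\omega^2&q/f\\
(t_1,\kappa_1),\ (t_3,\kappa_3)&\hat g&\omega^2-\omega&\hat g\\
(t_1,\kappa_2),\ (t_3,\kappa_2)&1/\hat g&\omega-\omega^2&1/\hat g\\
(t_1,\kappa_3),\ (t_3,\kappa_1),\ (\kappa_r,\kappa_{r'})\text{ with }r\ne r'&1&0&1
\end{array}
$$
The third column is read off from the coordinates of the five roots. The fourth follows from \eqref{nu} and \eqref{Psi}, using $\mu(\kappa_r)=0$, $\lambda(t_1)=0$ and $\varepsilon(t_3,t_3)=\omega^{-1}$.

Expanding \eqref{tau} with \eqref{wick} produces the same particle configurations, with the fourth column in place of the second. Hence
$$
\tau(1)=\sum_{X=X_1\sqcup X_2\sqcup X_3}q^{|X_1||X_3|-|X_3|(|X_3|-1)}\,W(X_1,X_2,X_3).
$$
Only terms with $|X_r|=n_r$ are non-zero, so \eqref{Ftau} follows from \eqref{W}.

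\section{Second part of the proof of Theorem~\ref{main}}
\label{sec:second}

We now prove \eqref{det}. Write
$$
G(a^1,w_1;\ldots;a^r,w_r)=\langle J(a^1,w_1)\cdots J(a^r,w_r)\rangle\qquad(a^i\in\g).
$$
The next formula is due to Frenkel and Zhu \cite{FZ92}.

\begin{lemma}
\label{FZ}
We have
$$
G(a^1,w_1;\ldots;a^r,w_r)=\sum_{\pi}\ \prod_{(i_1\,\ldots\,i_l)}\frac{-\frac1{60}\tr(\ad a^{i_1}\cdots\ad a^{i_l})}{(w_{i_1}-w_{i_2})(w_{i_2}-w_{i_3})\cdots(w_{i_l}-w_{i_1})},
$$
where $\pi\in\mathcal S_r$ has no fixed points and the product is over the cycles of $\pi$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{vacuum} to move the non-negative modes of the first factor to the right. This gives
$$
G=\sum_{j=2}^r\Bigl(\frac{(a^1,a^j)}{(w_1-w_j)^2}\,G_j'+\frac{G_j''}{w_1-w_j}\Bigr).
$$
In $G_j'$ the first and the $j$-th argument are omitted. In $G''_j$ the first argument is omitted and $a^j$ is replaced by $[a^1,a^j]$.

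The sum over permutations satisfies the same recursion. It vanishes as $w_1\to\infty$, so it suffices to compare the polar parts at $w_1=w_j$. The cycle $(1\,j)$ gives the double pole, by the formula for the Killing form. The longer cycles in which $1$ directly precedes or follows $j$ give the commutator.
\end{proof}

In particular, $G$ is symmetric in its arguments and invariant under a common translation of the $w_i$.

An element $\xi\in\g$ is called \emph{extremal} if $[\xi,[\xi,a]]=-2(\xi,a)\xi$ for all $a\in\g$. Such an element satisfies $(\xi,\xi)=0$ and $(\ad\xi)^3=0$.

\begin{lemma}
\label{square}
If $\xi$ is extremal, then $G(a^1,w_1;\ldots;a^r,w_r;\xi,w;\xi,w')$ is regular on the hyperplane $w=w'$ and vanishes there.
\end{lemma}

\begin{proof}
Regularity follows from the recursion, since $[\xi,\xi]=0$ and $(\xi,\xi)=0$. By translation invariance we may take $w=w'=0$. The value is then $v^*J(a^1,w_1)\cdots J(a^r,w_r)\,u$ with $u=J_{-1}(\xi)^2v$. By Lemma~\ref{vacuum},
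$$
J_1(a)u=J_{-1}\bigl([[a,\xi],\xi]+2(a,\xi)\xi\bigr)v=0,\qquad J_2(a)u=([a,\xi],\xi)\,v=0,
$$
and $J_n(a)u=0$ for $n\ge3$. Any product of modes can be reordered so that the positive modes stand on the right. These kill $u$, the remaining modes kill $v^*$, and $v^*u=0$. So the value is zero.
\end{proof}

\begin{prop}
\label{sixty}
Let $\xi_1,\ldots,\xi_r$ be extremal, and let $w_1,\ldots,w_r$ be distinct. Let $K$ be the block matrix with zero diagonal blocks whose block $K_{i,j}$ is given by \eqref{K} with $\ad\xi_i$ in place of $A_z$ and $w=w_i-w_j$. Then
$$
\Bigl\langle\,\prod_{i=1}^r\bigl(1+J(\xi_i,w_i)\bigr)\Bigr\rangle^{60}=\det(I-K).
$$
\end{prop}

\begin{proof}
Put $A_i=\ad\xi_i$, and replace $\xi_i$ by $s_i\xi_i$ with indeterminates $s_i$. Let $T$ denote the expectation value on the left. We have to show that
\begin{equation}
\label{logs}
60\log T=-\sum_{l\ge1}\frac{\tr K^l}{l}
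\end{equation}
as power series in the $s_i$. Take commuting variables $\epsilon_{i,j}$ with $\epsilon_{i,j}^2=0$, where $1\le j\le R$, and substitute $s_i=\sum_j\epsilon_{i,j}$. This substitution preserves degrees and is injective in degrees up to $R$. So it suffices to prove \eqref{logs} after the substitution, for every $R$.

Choose distinct points $w_{i,j}$ close to $w_i$, and let
$$
T_\epsilon=\Bigl\langle\,\prod_{i,j}\bigl(1+\epsilon_{i,j}J(\xi_i,w_{i,j})\bigr)\Bigr\rangle .
$$
By Lemma~\ref{square}, $T_\epsilon$ tends to $T$ as $w_{i,j}\to w_i$. By Lemma~\ref{FZ} and the exponential formula, $-60\log T_\epsilon$ is a sum over the cycles $(c_1\,\ldots\,c_p)$, $p\ge2$, of distinct pairs $c=(i,j)$. Such a cycle contributes
$$
\frac{\epsilon_{c_1}\cdots\epsilon_{c_p}\,\tr(A_{c_1}\cdots A_{c_p})}{(w_{c_1}-w_{c_2})\cdots(w_{c_p}-w_{c_1})},\qquad A_{(i,j)}=A_i .
$$

Cut each cycle into maximal runs of pairs with the same first index. A cycle with only one run contributes zero, because $A_i$ is nilpotent. So does a cycle with a run of length at least three, because $A_i^3=0$.

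Denote the first and last point of a run by $u$ and $u'$. Two consecutive runs are linked by the factor $1/(u'-\tilde u)$, where $\tilde u$ is the first point of the second run. These factors are regular in the limit. Let $\phi(u,u')$ be the product of the two links attached to a given run. A run of length one contributes $\epsilon_{i,j}A_i\,\phi(w_{i,j},w_{i,j})$. The two orders of a run of length two together contribute
$$
\epsilon_{i,j}\epsilon_{i,j'}A_i^2\,\frac{\phi(w_{i,j},w_{i,j'})-\phi(w_{i,j'},w_{i,j})}{w_{i,j}-w_{i,j'}}.
$$
The divided differences of different runs involve different variables, so we may pass to the limit in all of them. After summing over the second indices, a run with first index $i$ acts on its links as the operator
$$
s_iA_i+\tfrac12s_i^2A_i^2\,(\partial_u-\partial_{u'}),\qquad\text{evaluated at }u=u'=w_i .
$$
The first matrix in \eqref{K} lists the coefficients of this operator, with rows indexed by the order of $\partial_u$ and columns by the order of $\partial_{u'}$. The second lists the derivatives of $1/(u'-\tilde u)$, with rows indexed by the order of $\partial_{u'}$ and columns by the order of $\partial_{\tilde u}$. Thus the cycles with $l$ runs contribute $\frac1l\tr K^l$, which proves \eqref{logs}.
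\end{proof}

Root vectors are extremal, and extremality is preserved by scalar multiples and by automorphisms. As $(t_1,t_3)=1$, the vector $t_3-t_1$ is a root and $2t_3-t_1$ is not. Hence $e_{t_1}+c\,e_{t_3}$ is the image of $e_{t_1}$ under an automorphism $\exp(c'\ad e_{t_3-t_1})$. It follows that all $E_z$, and so all $\xi_z$, are extremal. By \eqref{untwist},
$$
\tau(s)=\prod_{z\in\mathcal Z}\gamma_z\cdot\Bigl\langle\,\prod_{z\in\mathcal Z}\bigl(1+J(\xi_z,z^3)\bigr)\Bigr\rangle .
$$
Proposition~\ref{sixty} now gives \eqref{det}, and the proof of Theorem~\ref{main} is complete. \qed

\section{Proof of Theorem~\ref{four}}
\label{sec:regions}

\subsection{Evaluating the generating function}

\begin{lemma}
\label{evaluate}
If $\kk$ is a union of at most three intervals, then $F_\kk$ can be evaluated at any point of $\mathbb Q(\omega)^{n+N}$ in time polynomial in $N$ and in the bit size of the point.
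\end{lemma}

\begin{proof}
Suppose first that the coordinates are non-zero and have distinct cubes. Compute the right-hand side of \eqref{det} modulo $s^{2n+1}$; this is a determinant of order $992n$. Its sixtieth root with constant term $1$ is $\tau(s)$, and \eqref{Ftau} gives $F_\kk$.

For an arbitrary point $(z_1,\ldots,z_{n+N})$, consider the line with coordinates $z_j+jt$. All but $O(N^2)$ integers $t$ give points of the first kind. The restriction of $F_\kk$ to the line has degree at most $2nN$, so its value at $t=0$ is found by interpolation.
\end{proof}

\subsection{The perimeter Bethe ansatz}

A \emph{diagram} $\cC$ is a system of $\ell$ simple curves in a disk, called \emph{chords}, with endpoints on the boundary. Two chords cross at most once, and no three meet in a point. The endpoints, called \emph{legs}, are numbered $1,\ldots,2\ell$ along the boundary. We attach real numbers $\varphi_j$ to the legs such that $\varphi_{i'}=\varphi_i+\pi$ for every chord with legs $i<i'$. At a crossing of two chords with legs $i<j<i'<j'$, the corner facing the boundary arc from $i$ to $j$ gets the angle $\varphi_j-\varphi_i$. Opposite corners get equal angles, and adjacent corners get supplementary ones.

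Let $S(\psi)=\sin(2\psi/3)/\sin(2\pi/3)$. Consider orientations of the edges of $\cC$ with two incoming edges at each crossing. A crossing has weight $1$ if its incoming edges are opposite. It has weight $S(\pi-\psi)$ if they enclose a corner of angle $\psi$. For a set $\kk$ of $\ell$ legs, let $Z_\kk(\cC)$ be the generating function of the orientations whose outward legs are those in $\kk$. By Baxter's $Z$-invariance \cite{Bax78}, it depends only on $\kk$, on the $\varphi_j$ and on the pairing of the legs.

Put $y_j=e^{-4i\varphi_j/3}$. For a chord $C$ with legs $j<j'$, let $x_C=\omega^2y_j$. Then $y_j=\omega x_C$ and $y_{j'}=\omega^2x_C$, so
\begin{equation}
\label{zeros}
\wb(x_C,y_j)=\wa(x_C,y_{j'})=0 .
\end{equation}
Let $X$ be the set of all $x_C$. For two chords $C,C'$ such that the first leg of $C$ precedes that of $C'$, put $d_r=(x_C-\omega^rx_{C'})/\theta$. Define $\Pi(\cC)$ as the product, over all such pairs, of
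$$
\begin{cases}
d_1^2d_2,&\text{if $C$ and $C'$ cross},\\
d_1^2d_2^2,&\text{if both legs of $C'$ lie between those of $C$},\\
d_0d_1^2d_2,&\text{if both legs of $C'$ follow those of $C$}.
\end{cases}
$$
The next statement is Baxter's theorem \cite{Bax87}. We prove it in our normalization.

\begin{prop}
\label{perimeter}
If the $x_C$ have distinct cubes, then $|F_\kk(X;Y)|=|\Pi(\cC)\,Z_\kk(\cC)|$.
\end{prop}

\begin{proof}
Let $y_j^{1/2}=e^{-2i\varphi_j/3}$ and $\tilde F_\kk(\cC)=F_\kk(X;Y)\prod_{j\in\kk}y_j^{1/2}$. We show that $\tilde F_\kk(\cC)=c\,\Pi(\cC)Z_\kk(\cC)$, where $|c|=1$ and $c$ does not depend on $\kk$. The induction is on the number of chords plus the number of crossings, and the empty diagram is trivial. We need the identity
\begin{equation}
\label{e2}
f(x,x')\,\wb(x,y')\,\wa(x',y)+f(x',x)\,\wb(x',y')\,\wa(x,y)=\tfrac13\,e_2(x,x',y,y'),
\end{equation}
where $e_2$ is the elementary symmetric polynomial. By looking at a chord with the fewest legs between its ends, we see that one of the following two cases occurs.

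\emph{Case 1: some chord has adjacent legs $l,l+1$.} This chord has no crossings. Let $x$ be its parameter. By \eqref{zeros}, a non-zero term of \eqref{bethe} places $x$ at $l$ or at $l+1$. If both legs are in $\kk$, the terms cancel in pairs by \eqref{e2}, because $e_2(x,x',\omega x,\omega^2x)=0$. So both sides vanish unless exactly one of the two legs is in $\kk$.

In that case the factors involving $x$ and these two legs are
$$
y_l^{1/2}\,\wb(x,y_{l+1})=y_{l+1}^{1/2}\,\wa(x,y_l)=-\omega x\,y_l^{1/2}.
$$
Any other parameter $x'$ contributes the same factor whether it is placed to the left or to the right of $x$, since
$$
f(x',x)\,\wb(x',y_l)\,\wb(x',y_{l+1})=f(x,x')\,\wa(x',y_l)\,\wa(x',y_{l+1})=\tfrac13(x^2+xx'+x'^2).
$$
Thus $\tilde F_\kk(\cC)$ is the function of the diagram without this chord, multiplied by
$$
-\omega x\,y_l^{1/2}\prod_{j<l}\wa(x,y_j)\prod_{j>l+1}\wb(x,y_j)\prod_{x'\neq x}\tfrac13(x^2+xx'+x'^2).
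$$
In absolute value, another chord contributes $|d_1^2d_2^2|$ to this product if it encloses the removed chord, and $|d_0d_1^2d_2|$ otherwise. This agrees with the definition of $\Pi$.

\emph{Case 2: adjacent legs $l,l+1$ belong to crossing chords.} By $Z$-invariance, we may assume that this crossing is next to the boundary. Removing it gives a diagram $\cC'$ in which the two legs and their parameters are interchanged. Put $\psi=\varphi_{l+1}-\varphi_l$, $y=y_{l+1}$ and $y'=y_l$. Let $\kk^*$ be the image of $\kk$ under the transposition of $l$ and $l+1$. Summing over the arrows at the crossing gives
\begin{equation}
\label{exchange}
Z_\kk(\cC)=
\begin{cases}
S(\pi-\psi)\,Z_\kk(\cC'),&\kk^*=\kk,\\
Z_\kk(\cC')+S(\psi)\,Z_{\kk^*}(\cC'),&\kk^*\ne\kk.
\end{cases}
\end{equation}
We claim that $S(\pi-\psi)\tilde F_\kk(\cC)$ is given by the right-hand side of \eqref{exchange} with $\tilde F$ in place of $Z$. If $\kk^*=\kk$, then \eqref{bethe} is symmetric in $y$ and $y'$; when both legs are in $\kk$, this uses \eqref{e2}. If $\kk^*\neq\kk$, the claim follows term by term from
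\begin{align*}
S(\pi-\psi)\,y'^{1/2}\,\wb(x,y)&=y^{1/2}\,\wb(x,y')+S(\psi)\,y'^{1/2}\,\wa(x,y),\\
S(\pi-\psi)\,y^{1/2}\,\wa(x,y')&=y'^{1/2}\,\wa(x,y)+S(\psi)\,y^{1/2}\,\wb(x,y').
\end{align*}
These are addition formulas for the sine. To see this, write $x/y=e^{\frac{4i}3(\chi-\frac\pi2)}$. Then $\wa(x,y)=\sqrt{xy}\,S(\pi-\chi)$ and $\wb(x,y)=\sqrt{xy}\,S(\chi)$, and passing from $y$ to $y'$ replaces $\chi$ by $\chi-\psi$.

It remains to check that $|\Pi(\cC')/\Pi(\cC)|=|S(\pi-\psi)|=|y-\omega y'|/\sqrt3$. If $l$ and $l+1$ are both first legs or both second legs, then the two chords are nested in $\cC'$, and both sides are $|d_2|$. Otherwise one chord follows the other in $\cC'$, and both sides are $|d_0|$.
\end{proof}

\subsection{Removing one peak}

Let $D$ be a region with at most four peaks. The maximal horizontal and vertical segments in $D$ through the centres of its squares form a diagram $\cC$, and $2\ell$ is the perimeter of $D$. We may assume that exactly $\ell$ boundary arrows point outwards, since otherwise there are no ice configurations. Number the legs counterclockwise such that $1,\ldots,e$ is a peak, and let $\kk$ be the set of outward legs.

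Let $\varphi_j^0\in\frac\pi2\ZZ$ be the direction of the outer normal at leg $j$, followed along the boundary from leg $1$ to leg $2\ell$. A simple closed polygon has total turning $2\pi$. Apply this to the polygon bounded by a chord and a boundary arc, and to the polygon bounded by two half-chords and a boundary arc. We obtain $\varphi^0_{i'}-\varphi^0_i=\pi$ for every chord, and $\varphi_j^0-\varphi_i^0=\pi/2$ for crossing chords with legs $i<j<i'<j'$. As $S(\pi/2)=1$, the value of $Z_\kk(\cC)$ at these angles is the number of ice configurations.

For the chord with first leg $j$, add $j\delta$ to the angles of both legs. Its three parameters then become cube roots of unity times $t^j$, where $t=e^{-4i\delta/3}$. So $F_\kk$ and $\Pi$ become polynomials $F(t)$ and $\Pi(t)$ over $\mathbb Q(\omega)$, of degree $O(\ell^3)$. Proposition~\ref{perimeter} applies for small $\delta\ne0$, and therefore
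\begin{equation}
\label{count}
\#\{\text{ice configurations}\}=\Bigl|\lim_{t\to1}\frac{F(t)}{\Pi(t)}\Bigr|.
\end{equation}

By \eqref{zeros}, a non-zero term of \eqref{bethe} never places $x_C$ to the left of the first leg of $C$. All the positions $1,\ldots,e$ have to be filled. If one of them is not a first leg, then $F=0$. Otherwise, let $x_j$ be the parameter of the chord with first leg $j$, for $j\le e$. Then $x_1$ must be placed at $1$, next $x_2$ at $2$, and so on. With $X'=X\setminus\{x_1,\ldots,x_e\}$ and $Y'=\{y_{e+1},\ldots,y_{2\ell}\}$, formula \eqref{bethe} becomes
$$
F_\kk(X;Y)=F_{\kk'}(X';Y')\prod_{j=1}^e\Bigl(f(x_j,X\setminus\{x_1,\ldots,x_j\})\,\wa(X',y_j)\prod_{i<j}\wa(x_j,y_i)\prod_{i>j}\wb(x_j,y_i)\Bigr).
$$
Here $\kk'=\{k-e:k\in\kk,\ k>e\}$ is a union of at most three intervals. By Lemma~\ref{evaluate}, we can evaluate $F(t)$ at $t=2,3,\ldots$ in polynomial time, and so find its coefficients by interpolation. The polynomial $\Pi(t)$ is explicit. Hence \eqref{count} can be computed in polynomial time, which proves Theorem~\ref{four}. \qed

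\section{A question on five peaks}
\label{sec:five}

The expansion of Section~\ref{sec:first} can be carried out for any number $m$ of intervals. The resulting Hermitian form has generators $\kappa_1,\ldots,\kappa_m$ and $\rho_1,\ldots,\rho_{m-1}$, where $\rho_r$ corresponds to moving a row parameter from $I_{r+1}$ to $I_r$. All generators have norm $3$. Up to conjugation, their other non-zero pairings are
$$
h(\rho_r,\rho_{r+1})=\omega^2-1,\qquad h(\rho_r,\kappa_r)=-\theta,\qquad h(\rho_r,\kappa_{r+1})=\theta .
$$
Project the $\rho_r$ to the orthogonal complement of the $\kappa$'s. The Gram matrix of the projections is tridiagonal, with diagonal entries $1$ and with entries of modulus $1$ next to the diagonal. For $m\ge2$, its smallest eigenvalue is $1-2\cos(\pi/m)$.

For $m=1$ and $m=2$ the form is positive definite, and the lattices are $A_2$ and $E_6$. For $m=3$ it has a radical of rank one, and the quotient is $E_8$. For $m\ge4$ it is indefinite, so the generators cannot be roots of a finite-dimensional simple Lie algebra. This shows that the method ends at four peaks. It does not prove that the counting problem is hard beyond that point, and we leave open whether square ice with five peaks can be counted in polynomial time.

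\end{document}
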